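\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\eps{\epsilon}
\def\sm{\setminus}
\def\Qfrag{Q^{\boxtimes}}

\begin{document}

\title{On weakly separated set-systems in a cubillage\\ (an elementary approach)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small Danilov, Karzanov and Koshevoy proved that the weakly
separated collections of maximum size among the vertices of a cubillage on the
zonotope $Z(n,3)$ are exactly the vertex sets of its \emph{w-membranes}. They
also showed how to extend a maximal weakly separated collection to a maximal
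chord separated one in polynomial time. We give a direct proof of the first
theorem. It needs no combined tilings, quasi-combies, flips or contractions of
cubillages, and assumes no result on weak separation. We obtain the second
theorem, for all chord separated collections, by a greedy algorithm.

\medskip
{\em Keywords}\,: weakly separated sets, chord separated sets, cubillage,
membrane

\medskip
{\em AMS Subject Classification}\, 05E10, 05B45
\end{quote}

\section{Introduction} \label{sec:intr}

Let $[n]=\{1,\ldots,n\}$. For $X\subseteq[n]$ and $i,j\notin X$, we abbreviate
$X\cup\{i\}$ and $X\cup\{i,j\}$ to $Xi$ and $Xij$. A set is identified with its
indicator vector; so $A-B$ is a vector, and the set difference is written
$A\sm B$. An \emph{alternating quadruple} of $u\in\Rset^n$ consists of four
indices $i<j<k<l$ at which the entries of $u$ are nonzero and alternate in
sign. For $A,B\subseteq[n]$,

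\begin{numitem} \label{eq:prec}
we write $A\prec B$ if $|A|<|B|$ and some element of $A\sm B$ lies between two
elements of $B\sm A$.
\end{numitem}

\noindent\textbf{Definitions.} Sets $A,B$ are \emph{chord separated}~\cite{gal}
if $A-B$ has no alternating quadruple. They are \emph{weakly
separated}~\cite{LZ} if, in addition, neither $A\prec B$ nor $B\prec A$ holds.
A collection of pairwise chord (weakly) separated sets is a
\emph{c-collection} (resp. \emph{w-collection}). The word ``maximal'' refers to
inclusion. A w-collection in $2^{[n]}$ has at most
$s_n:=\binom{n+1}{2}+1$ members (this bound from~\cite{LZ} is reproved below),
and is called \emph{largest} if it has exactly $s_n$.
\medskip

Maximal c-collections are the vertex sets, or \emph{spectra}, $V_Q$ of
cubillages $Q$ on the cyclic zonotope $Z(n,3)$~\cite{gal}. Danilov, Karzanov
and Koshevoy~\cite{DKK4} described the largest w-collections inside $V_Q$ by
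means of certain surfaces, the w-membranes (see Sect.~\ref{sec:backgr}). Their
main results are as follows.

\begin{theorem}[{\cite[Corollary~6.5 and Theorem~6.8]{DKK4}}] \label{tm:main}
Let $Q$ be a cubillage on $Z(n,3)$.

{\rm(i)} The spectrum of every w-membrane of $Q$ is a largest w-collection.

{\rm(ii)} Every largest w-collection $W\subseteq V_Q$ is the spectrum of a
w-membrane of~$Q$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~7.1]{DKK4}}] \label{tm:ext}
A maximal w-collection in $2^{[n]}$ can be extended to a maximal c-collection
in time polynomial in $n$.
\end{theorem}

The original proof of Theorem~\ref{tm:main} rests on the bijection between
maximal w-collections and combined tilings, the central result of~\cite{DKK3}.
It then introduces quasi-combies and four operations on them, and carries tiles
into $Q$ by an induction that contracts and expands cubillages.
Theorem~\ref{tm:ext} is proved there by filling the zonotope with tetrahedra
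and octahedra.

Our proof of Theorem~\ref{tm:main} uses, apart from elementary geometry, only
the fact that $V_Q$ is chord separated. For~(i), we show that two vertices
$A\prec B$ of a w-membrane would coincide under a suitable projection, which
must however be injective. For~(ii), we find in $W$, between any two
consecutive levels, a chain of inclusions running from left to right, called a
\emph{ladder}. The longest ladders turn out to lie in $Q$, and together they
form the non-horizontal part of the membrane. For Theorem~\ref{tm:ext}, we
observe that by Galashin's theorem, which~\cite{DKK4} also takes as background,
a greedy algorithm need only try the neighbors of the sets it already has.

Several ingredients have earlier sources. The induction in
Proposition~\ref{pr:ladder} follows the bound of~\cite{LZ} and the use of
``separating vertices'' in~\cite[Sect.~9]{DKK1} and~\cite{DKK2}, where it is
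carried out on generalized tilings. Lemma~\ref{lm:adjacent} is a simple
relative of the results saying that a weakly separated cycle of sets separates
its inside from its outside~\cite{OPS,DKK3}. Lemma~\ref{lm:round} is known in
essence; see~\cite{GP,OlS} and~\cite[Sect.~3.4]{DKK4}. The count in
Lemma~\ref{lm:count} uses the idea of bead-threads from~\cite{DKK5}, where
part~(i) is extended to all odd dimensions.

Section~\ref{sec:backgr} contains the geometric definitions and two facts on
signs. Section~\ref{sec:spec} proves part~(i) of Theorem~\ref{tm:main}.
Ladders are constructed in Sect.~\ref{sec:ladder} and used to prove part~(ii)
in Sect.~\ref{sec:membr}. Section~\ref{sec:ext} proves Theorem~\ref{tm:ext}.

\section{Backgrounds} \label{sec:backgr}

\subsection{Cubillages}

Let $n\ge3$. Fix vectors $\theta_i=(x_i,y_i,1)$, $i\in[n]$, such that
$x_1<\cdots<x_n$ and the points $(x_i,y_i)$ lie on the graph of a strictly
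convex function. For $u\in\Rset^n$, put
$p(u)=(x(u),y(u),z(u)):=\sum u_i\theta_i$. Then $Z=Z(n,3)$ is $p([0,1]^n)$.
Following~\cite{GP}, we regard a \emph{cubillage} as a subcomplex $Q$ of the
cube $[0,1]^n$ that $p$ maps homeomorphically onto $Z$, and we identify the
points of $Q$ with their images. Faces of dimension 2 and 3 are called
\emph{rhombi} and \emph{cubes}. The rhombus with vertices $X,Xi,Xj,Xij$ is
denoted by $\rho(X|ij)$.

\begin{theorem}[Galashin~\cite{gal}] \label{tm:gal}
The spectra of cubillages on $Z(n,3)$ are exactly the maximal c-collections in
$2^{[n]}$. Each has $\binom n3+\binom n2+n+1$ members.
\end{theorem}

\emph{Complementation} $u\mapsto(1,\ldots,1)-u$ acts on $Z$ as the central
symmetry. It takes cubillages to cubillages and w-collections to w-collections.

\subsection{W-membranes}

The planes $z=h$, $h=0,\ldots,n$, cut each cube of $Q$ into two tetrahedra and
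an octahedron between them. The resulting complex is the \emph{fragmentation}
$\Qfrag$. Its 2-faces are triangles. The \emph{vertical} ones are halves of
rhombi, with vertices $X,Xi,Xj$ (a $\nabla$-triangle) or $Xi,Xj,Xij$ (a
$\Delta$-triangle); the edge $(Xi,Xj)$ is their \emph{base}. The
\emph{horizontal} ones have vertices $Xi,Xj,Xk$ or $Xij,Xik,Xjk$.

Fix a sufficiently small $\eps>0$ and let $\pi_\eps(x,y,z):=(x,z-\eps y)$. This
is the projection along $\omega:=(0,1,\eps)$, and we regard $\omega$ as pointing
from front to rear. The boundary of the polygon $\pi_\eps(Z)$ comes from the
\emph{rim} of $Z$, the cycle through the sets $[h]$ and $[n]\sm[h]$,
$0\le h\le n$. The \emph{front side} of $Z$ consists of the points at which the
direction $-\omega$ leaves $Z$. It is standard that its vertices are the $s_n$
intervals of $[n]$, including $\emptyset$.
\medskip

\noindent\textbf{Definition}~\cite{DKK4}\textbf{.} A \emph{w-membrane} of $Q$
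is a 2-dimensional subcomplex $M$ of $\Qfrag$ that $\pi_\eps$ maps bijectively
onto $\pi_\eps(Z)$. It is a disk bounded by the rim. Its vertex set is the
\emph{spectrum} $V_M$.

\subsection{Sign patterns}

The \emph{pattern} of a vector is the sequence of signs of its nonzero entries,
with equal consecutive signs merged.

\begin{numitem} \label{eq:sign}
If $u\ne0$ has no alternating quadruple and $x(u)=z(u)=0$, then either $u$ has
pattern $({+}{-}{+})$ and $y(u)>0$, or it has pattern $({-}{+}{-})$ and
$y(u)<0$.
\end{numitem}

Indeed, the pattern has length at most three. By convexity, there is a linear
form $\ell$ on $\Rset^3$ with $u_i\ell(\theta_i)>0$ whenever $u_i\ne0$; hence
$\ell(p(u))>0$. For a pattern of length one or two, $\ell$ can be chosen
independent of $y$, which is a contradiction. For length three, the coefficient
of $y$ in $\ell$ has the outer sign of the pattern.

\begin{lemma} \label{lm:round}
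Let each of $u,v$ lie in a face of $[0,1]^n$ with all vertices in $V_Q$. Then
$u-v$ has no alternating quadruple. Moreover, every such face belongs to $Q$.
\end{lemma}

\begin{proof}
Where $u_i>v_i$, round $u_i$ up and $v_i$ down; elsewhere round $u_i$ down and
$v_i$ up. This gives $A,B\in V_Q$ such that $A-B$ has the sign of $u-v$ wherever
the latter is nonzero. The first assertion follows since $A,B$ are chord
separated. For the second, let $u$ be the center of the face and take $v\in Q$
with $p(v)=p(u)$. Then $u=v$ by~\eqref{eq:sign}.
\end{proof}

\section{The spectrum of a w-membrane} \label{sec:spec}

The following two lemmas give part~(i) of Theorem~\ref{tm:main}.

\begin{lemma} \label{lm:count}
Every w-membrane $M$ has $s_n$ vertices.
\end{lemma}

\begin{proof}
For $i<j<k$, the vector $\omega$ is a combination of
$\theta_i,\theta_j,\theta_k$ with signs $+,-,+$. So in a cube with bottom $X$
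and directions $i,j,k$, the vector $\omega$ points into the cube only at the
vertex $Xj$, and $-\omega$ only at $Xik$. For small $\delta>0$, both
$Xj+\delta\omega$ and $Xik-\delta\omega$ are interior to the octahedron of this
cube, and that interior lies on one side of $M$.

Thus the octahedra in front of $M$ can be counted in two ways. Via
$A\mapsto A+\delta\omega$, they correspond to the vertices of $Q$ strictly in
front of $M$. Via $A\mapsto A-\delta\omega$, they correspond to the vertices
that are in front of $M$ or on it, but not on the front side of $Z$. Hence $M$
and the front side have equally many vertices.
\end{proof}

\begin{lemma} \label{lm:weak}
The spectrum of a w-membrane $M$ is weakly separated.
\end{lemma}

\begin{proof}
Call $\xi_1,\ldots,\xi_n\in\Rset^2$ a \emph{convex system} if
$0,\xi_1,\ldots,\xi_n$ are the vertices of a convex polygon in clockwise order.
The vectors $\pi_\eps(\theta_i)$ form one. For any convex system,
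$\varphi(u):=\sum u_i\xi_i$ maps the rim homeomorphically onto the boundary of a
convex polygon. It maps each triangle of $M$, up to translation and central
symmetry, to a triangle on three of the points $0,\xi_1,\ldots,\xi_n$. The
orientation of this image does not depend on the system. So, if $M$ is oriented
by $\pi_\eps$, then $\varphi$ preserves the orientation of every triangle.

Consequently, the number of preimages in $M$ of a generic point equals the
winding number of the image of the rim, and is at most one. Also, every
neighborhood of an inner vertex covers a neighborhood of its image. Therefore
$\varphi$ is injective on the inner vertices of $M$.

Suppose that $A\prec B$ for some $A,B\in V_M$. Both are inner vertices, since
no set of the form $[h]$ or $[n]\sm[h]$ takes part in a
relation~\eqref{eq:prec}. We construct a convex system with
$\varphi(A)=\varphi(B)$. By chord separation, $u:=B-A$ has pattern
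$({+}{-}{+})$. Split $[n]$ accordingly into three intervals, on which $u$ sums
to $\alpha,-\beta,\gamma$, where $\alpha,\beta,\gamma>0$ and
$m:=\alpha-\beta+\gamma>0$. Let $t_i$ be equal to $-1$,
$\tau:=(\gamma-\alpha)/(\gamma+\alpha)$ and $1$ on these intervals,
respectively. Then the point
\[
 (O_1,O_2):=\frac1m\sum u_i\,(t_i,t_i^2)
 =\Bigl(\tau,\ \frac{\alpha-\beta\tau^2+\gamma}{m}\Bigr)
\]
satisfies $|O_1|<1<O_2$. Perturb the $t_i$ slightly to make them strictly
increasing, and recompute the point from its defining sum. It still satisfies
$t_1<O_1<t_n$ and lies higher than all the points $(t_i,t_i^2)$. Hence
$\xi_i:=(t_i-O_1,\,O_2-t_i^2)$ is a convex system, and $\sum u_i\xi_i=0$. This
is a contradiction.
\end{proof}

\section{Ladders} \label{sec:ladder}

This section is purely combinatorial. For $0\le h<n$, an \emph{$h$-rung} is a
pair of sets $(X,Y)$ with $X\subset Y$, $|X|=h$ and $|Y|=h+1$. A \emph{step} is
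a transition between rungs of one of the forms
\[
 (X,Xi)\to(X,Xj)\quad(\nabla\mbox{-step}),\qquad
 (Xi,Xij)\to(Xj,Xij)\quad(\Delta\mbox{-step}),
\]
where $i<j$. An \emph{$h$-ladder} is a sequence of steps from the \emph{first}
rung $([h],[h+1])$ to the \emph{last} rung $([n]\sm[n-h],\,[n]\sm[n-h-1])$.
Complementation reverses steps and exchanges their two types. Let $\sigma(A)$
be the sum of the elements of $A$. Two rungs that share a set are linked by a
step, in the direction in which $\sigma$ of the other set increases.

\begin{prop} \label{pr:ladder}
A w-collection $W\subseteq2^{[n]}$ has at most $s_n$ members. If $|W|=s_n$,
then for each $h$ there is an $h$-ladder whose sets all belong to $W$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put
\[
 W^0:=\{A\subseteq[n-1]\colon A\in W\},\qquad
 W^1:=\{A\subseteq[n-1]\colon An\in W\},
\]
and $W':=W^0\cup W^1$. Then $W'$ is a w-collection. Indeed, it is clearly chord
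separated. If $A\prec B$ in $W'$, the members of $W$ that give rise to $A,B$ are
also related by $\prec$, unless they are $An$ and $B$; and in that case they
are not chord separated. Next,

\begin{numitem} \label{eq:order}
if $A\in W^0$, $B\in W^1$ and $|A|\le|B|$, then every element of $A\sm B$ is
less than every element of $B\sm A$,
\end{numitem}
for otherwise $A\prec Bn$. In particular, $\sigma(A)<\sigma(B)$ if such $A,B$
are distinct and of equal size. So $W^0\cap W^1$ has at most one set of each
size, and $|W|=|W'|+|W^0\cap W^1|\le s_{n-1}+n=s_n$.

Now let $|W|=s_n$. Then $W'$ is largest, and $W^0\cap W^1$ contains a set $D_h$
of each size $h=0,\ldots,n-1$. An $h$-element member $A$ of $W'$ lies in $W^0$
if and only if $\sigma(A)\le\sigma(D_h)$.

We show that steps within $W$ lead from the first rung to $(D_h,D_hn)$. The
same statement for the complementary collection then gives steps from
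$(D_h,D_hn)$ to the last rung. For $h=n-1$ there is nothing to prove. For
$h<n-1$, it suffices to reach within $W^0$ a rung with lower set $D_h$, since
one more $\nabla$-step finishes the task.

Take an $h$-ladder in $W'$. Its first rung lies in $W^0$, as its sets minimize
$\sigma$. Follow the ladder as long as it stays in $W^0$. If it does so to the
end, its last lower set maximizes $\sigma$ and is therefore $D_h$. Otherwise we
stop before a step that replaces some $Xi\in W^0$ by $Xj\in W^1$.
\smallskip

\emph{Case 1}: this is a $\Delta$-step, so we are at $(Xi,Xij)$. Suppose that
$d\in D_h\sm Xij$. By~\eqref{eq:order}, $Xi\sm D_h$ has an element less than
$d$, and $Xj\sm D_h$ has one greater than $d$. Then $D_h\prec Xij$, which is
impossible in $W'$. So $D_h\subset Xij$, and at most one step leads to
$(D_h,Xij)$.
\smallskip

\emph{Case 2}: this is a $\nabla$-step, so we are at $(X,Xi)$. In the same way,
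an element of $X\sm D_{h+1}$ would give $X\prec D_{h+1}$. So
$X\subset D_{h+1}$, and at most one step leads to $(X,D_{h+1})$. Suppose that
$d\in D_h\sm D_{h+1}$. Then $d\notin X$, and~\eqref{eq:order} for $X,D_h$ gives
$c\in X\sm D_h$ with $c<d$. As $c\in D_{h+1}\sm D_h$, this
contradicts~\eqref{eq:order} for $D_h,D_{h+1}$. So $D_h\subset D_{h+1}$, and at
most one further step leads to $(D_h,D_{h+1})$.
\end{proof}

\begin{lemma} \label{lm:adjacent}
Let $W$ be a largest w-collection, and let $A\prec D$ for some $A\subseteq[n]$
and $D\in W$. Then $A\prec Y$ for some $Y\in W$ with $|Y|=|A|+1$.
\end{lemma}

\begin{proof}
Suppose not; then $|D|\ge|A|+2$. Fix $d<a<d'$ with $a\in A\sm D$ and
$d,d'\in D\sm A$. Let $Y$ run through the upper sets of an $|A|$-ladder in $W$.
Put $T(Y):=Y\sm A$ if $a\notin Y$, and $T(Y):=D\sm Y$ if $a\in Y$. Since
$|A|<|Y|<|D|$, the set $T(Y)$ has at least two elements. Since neither
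$A\prec Y$ nor $Y\prec D$, they all lie on one side of $a$. Call $Y$
\emph{left} if either $a\notin Y$ and $T(Y)$ is below $a$, or $a\in Y$ and
$T(Y)$ is above $a$; call it \emph{right} otherwise.

The first $Y$ is left and the last is right. So there are a left $Y$ and a
right $Y'$ that differ by the exchange of one element. If both contain $a$ or
both avoid it, then $T(Y)$ and $T(Y')$ intersect, although they lie on opposite
sides of $a$. If $a\in Y'\sm Y$, then both $Y\sm A$ and $D\sm Y'$ are below $a$,
so $d'\in Y'\sm Y$ as well. If $a\in Y\sm Y'$, then similarly $d\in Y\sm Y'$.
Each case is a contradiction.
\end{proof}

\section{From ladders to a w-membrane} \label{sec:membr}

Let $W\subseteq V_Q$ be a largest w-collection. We first show that a step in
$W$ that cannot be subdivided spans a triangle of $\Qfrag$.

\begin{lemma} \label{lm:face}
Let $X,Xi,Xj\in W$, where $i<j$, and let $W$ contain no set $Xa$ with $i<a<j$.
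Then $\rho(X|ij)$ is a rhombus of $Q$.
\end{lemma}

\begin{proof}
Suppose not. Let $u$ be the center of $\rho(X|ij)$, and take $v\in Q$ with
$p(v)=p(u)$. Then $u\ne v$, and by~\eqref{eq:sign}, $u-v$ has an alternating
quadruple. Its positive positions lie in $Xij$, and its negative positions
$a,b$ lie outside $X$. In every such quadruple the positive positions are $i$
and $j$; otherwise it would also be a quadruple of one of $X-v$, $Xi-v$,
$Xj-v$, contrary to Lemma~\ref{lm:round}. So we may assume that $i<a<j$, and
that $b<i$ or $b>j$. Also $v_c=1$ for all $c\in X$, since otherwise $c$ could
replace $i$ or $j$ in the quadruple. Thus $v-X$ is nonnegative, has sum 1, and
is positive at $a$ and $b$. The smallest face of $Q$ containing $v$ therefore
has $Xa$ and $Xab$ among its vertices.

The set $Xa$ is chord separated from all members of $W$ but is not in $W$. By
the maximality of $W$, some $D\in W$ satisfies $D\prec Xa$ or $Xa\prec D$.
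\smallskip

\emph{Case 1}: $D\prec Xa$. Take $e<c<e'$ with $c\in D\sm Xa$ and
$e,e'\in Xa\sm D$. By symmetry, let $c<a$; then $e\in X$ and $c\ne j$. If
$e'\in X$, then $D\prec Xj$. If $e'=a$, then $j\notin D$, as $e<c<a<j$ cannot
be an alternating quadruple of $Xa-D$; and again $D\prec Xj$. This is
impossible in $W$.
\smallskip

\emph{Case 2}: $Xa\prec D$. By Lemma~\ref{lm:adjacent}, we may assume that
$|D|=|X|+2$. Take $d<c<d'$ with $c\in Xa\sm D$ and $d,d'\in D\sm Xa$. By chord
separation, all of $Xa\sm D$ lies between $d$ and $d'$. Since $X\prec D$ is
impossible, $X\subset D$. So $D=Xdd'$ and $d<a<d'$. Since $Xi\prec D$ and
$Xj\prec D$ are impossible too, $i\le d$ and $d'\le j$. But then $D$ and $Xab$
are members of $V_Q$ that are not chord separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}(ii)]
For each $h$, choose an $h$-ladder in $W$ with the greatest number of steps. By
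Lemma~\ref{lm:face} and its complementary version, the three sets involved in
each step span a vertical triangle of $\Qfrag$. These triangles form a strip
$S_h$, which runs from one side of the rim to the other between the planes
$z=h$ and $z=h+1$. Each step moves one end of the rung in the direction of
increasing $x$. So $(x,y,z)\mapsto(x,z)$ maps $S_h$ bijectively onto the image
of this layer of $Z$.

For $0<h<n$, the lower border of $S_h$ and the upper border of $S_{h-1}$ are
paths in the plane $z=h$. They are the graphs $y=f_h(x)$ and $y=g_h(x)$ of
piecewise linear functions on the same interval. We claim that
\begin{equation} \label{eq:between}
 f_h(x(A))\le y(A)\le g_h(x(A))\qquad\mbox{for all $A\in W$ with $|A|=h$.}
\end{equation}
Let $v$ be the point of the lower border of $S_h$ with $x(v)=x(A)$. It lies on
the base of a $\Delta$-triangle with some top $Y\in W$, so $v\le Y$
coordinatewise. If $y(A)<y(v)$, then $A-v$ has pattern $({-}{+}{-})$, by
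Lemma~\ref{lm:round} and~\eqref{eq:sign}. Its first and last nonzero positions
$b,b'$ belong to $Y\sm A$. Since $|Y|=|A|+1$, there is $a\in A\sm Y$. The vector
$A-v$ is positive at $a$, so $b<a<b'$ and $A\prec Y$, a contradiction. The
second inequality follows by complementation.

Applying~\eqref{eq:between} to the vertices of the two paths gives
$f_h\le g_h$. The region $R_h:=\{(x,y,h)\colon f_h(x)\le y\le g_h(x)\}$ is
bounded by edges of $\Qfrag$, so it is a subcomplex. Let $M$ be the union of
all $S_h$ and $R_h$. A plane $x=\mathrm{const}$ meets $M$ in a path with both
ends on the rim. This path alternately climbs through a strip and crosses some
$R_h$ in the direction of decreasing $y$, so $z-\eps y$ strictly increases
along it. Hence $\pi_\eps$ maps $M$ bijectively onto $\pi_\eps(Z)$, and $M$ is
a w-membrane. It contains $\emptyset$, $[n]$ and, by~\eqref{eq:between}, all
other members of $W$. Lemma~\ref{lm:count} now gives $V_M=W$.
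\end{proof}

\noindent\textbf{Remark 1.} If the theorem on combined tilings is granted, as
it is in~\cite{DKK4}, then Sects.~\ref{sec:ladder} and~\ref{sec:membr} can be
replaced by the next paragraph. That theorem~\cite{DKK3} makes $W$ the vertex
set of a subdivision of $\pi_\eps(Z)$ into $\nabla$-triangles,
$\Delta$-triangles and \emph{lenses}. A lens is a convex polygon whose upper
boundary has at least three vertices, all of the form $Xc$ for one set $X$, and
whose lower boundary has at least three vertices, all of the form $Y\sm\{c\}$
for one set $Y$.

Above the base of a $\nabla$-triangle $X,Xi,Xj$ lies either a $\Delta$-triangle
or a lens. So $W$ contains either $Y:=Xij$ or three sets $Y\sm\{c\}$. In the
latter case, an alternating quadruple of $Y-B$ with $B\in V_Q$ would use only
two elements of $Y$, and so would survive for one of these three sets. Hence
$Y\in V_Q$, by the maximality of $V_Q$. By Lemma~\ref{lm:round}, the triangle
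is a face of $\Qfrag$; the same holds for $\Delta$-triangles by
complementation. The lenses of one level lift to a horizontal region bounded by
bases of such triangles, hence to a subcomplex. So the whole tiling lifts to a
w-membrane containing $W$, and Lemma~\ref{lm:count} applies.

\section{Extending a collection to a cubillage} \label{sec:ext}

We prove Theorem~\ref{tm:ext} for an arbitrary c-collection $F\subseteq2^{[n]}$.
Call two sets \emph{neighbors} if their symmetric difference has one element.

\begin{proof}[Proof of Theorem~\ref{tm:ext}]
Add $\emptyset$ to $F$. Process once each member $X$ of the growing collection,
old or new: go through the $n$ neighbors of $X$, and add each one that is chord
separated from all current members. By Theorem~\ref{tm:gal}, the collection
always has $O(n^3)$ members. So there are $O(n^4)$ tests, each taking $O(n^4)$
time.

Let $C$ be the result. By Theorem~\ref{tm:gal}, $C\subseteq V_Q$ for some
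cubillage $Q$. The graph of $Q$ is connected, and its edges join neighbors. If
$C\ne V_Q$, some $X\in C$ has a neighbor in $V_Q\sm C$. But this neighbor is
chord separated from all members of $C$, so it would have been added when $X$
was processed. Thus $C=V_Q$, a maximal c-collection.
\end{proof}

\noindent\textbf{Remark 2.} By Lemma~\ref{lm:round}, the cubes of $Q$ are the
3-faces of $[0,1]^n$ with all vertices in $C$, so $Q$ itself is found in
polynomial time. A maximal w-collection $W$ is largest~\cite{DKK2,OPS}; so when
$F=W$, Theorem~\ref{tm:main} shows that $W$ is the spectrum of a w-membrane of
this $Q$. The construction in~\cite{DKK4} also allows one to prescribe the
triangles of the membrane. That refinement is not part of the statement of
Theorem~\ref{tm:ext}, and we do not reprove it.

\end{document}
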